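\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,mdframed}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}

\newmdtheoremenv[linewidth=0.25pt]{fthm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\ev}{ev}
\newcommand{\D}{\mathcal D}
\newcommand{\C}{\mathcal C}
\newcommand{\U}{\mathcal U}
\newcommand{\R}{\mathcal R}
\newcommand{\w}{\mathfrak w}
\newcommand{\ba}{\mathbf a}
\newcommand{\lr}{\longrightarrow}

\title{Categorical Lusztig cycles via rigid extensions and aisles}
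\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the three main theorems of Casals and Christ on weave schobers. These construct the categorical Lusztig cycles, show that they form a simple-minded collection which tilts under weave mutation, and realize the dual silting collection by weave cycles. An open orbit argument replaces the geometric model by matching paths, and a comparison of aisles replaces the computations with iterated semi-twists. The proofs hold over any field and in every simply-laced Dynkin type. One formula in the third theorem needs a correction: the weight of a dual cycle at a trivalent vertex is a maximum, where the original statement has a sum. We give a counterexample to the sum.
\end{abstract}

\tableofcontents

\section{Introduction}

This article reproves Theorems 1, 2 and 3 of \cite{CC}, on which Casals and Christ base their categorical weave calculus. We use their definitions and none of their lemmas. Apart from standard facts on spherical twists and exceptional collections, the arguments are long exact sequences and one statement about dense orbits.

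\subsection{Scientific context}

Weaves originate in \cite{CZ}. The calculus of Demazure weaves and their Lusztig cycles was developed in \cite{CGGS,CGGLSS}, where it leads to cluster structures on braid varieties, and it was lifted to stable $\infty$-categories in \cite{CC}. The proofs there go through a model of the preprojective category by graded paths in a disk, the grafting of coherent chain complexes, contractions of ribbon graphs, and an interplay between standard and costandard thimbles. None of these is needed below. The recent lecture notes \cite{Ca} refer to \cite{CC} for these results, and we know of no other proof.

Several ideas that we keep are from \cite{CC}: the vanishing in Lemma~\ref{lem:orth}, the preservation of rigidity in Lemma~\ref{lem:rigid}, the splitting of a filtration into three blocks at a vertex, the rank two computation at a hexavalent vertex, the thimbles, and the recursions defining the cycles and their duals. Semi-twists appear earlier in Keller's appendix to \cite{PYK}, and a module version of Lemma~\ref{lem:rigid} is in \cite{GLS}.

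The tools that shorten the proof are also known in other settings. Lemma~\ref{lem:mukai} combines Mukai's lemma, cf.~\cite[Lemma 2.7]{HMS}, with an open orbit argument as in \cite[Section 2]{DK}. For reduced words, the view of Lusztig data as multiplicities in a canonical filtration is developed in \cite{BKT}. The $t$-structure of an exceptional collection goes back to \cite{BBD,Bez} and is discussed in \cite[Appendix A]{CC}. See \cite{KY} for its counterpart for simple-minded collections, and \cite[Section 3]{AI} for a link between exceptional and silting mutation. Proposition~\ref{prop:hurwitz} follows the idea of \cite[Lemma 5.22]{Se}.

\subsection{The main results}

Fix a field $k$ and a simply-laced Dynkin diagram $\Gamma$; the case of \cite{CC} is $\Gamma=A_n$. Let $\D$ be the perfect derived $\infty$-category of the derived preprojective algebra $\Pi_2(\Gamma)$. Let $\w$ be a Demazure weave with trivalent vertices $p_1,\dots,p_m$, numbered from the bottom, and Lusztig cycles $\gamma_1,\dots,\gamma_m$. We write $S_p\in\D$ for the spherical object of a trivalent vertex $p$, and $\C_\w$ for the global sections of the weave schober. Section~\ref{sec:prelim} recalls these notions.

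\medskip
{\bf (A)} The first theorem builds the categorical Lusztig cycles. The reason for uniqueness is that a rigid extension has a dense orbit in its $\Ext^1$-space, and there is room for only one such orbit.

\begin{fthm}[Categorical Lusztig cycles]\label{thm:1}
\begin{enumerate}[$(1)$]
\item For any weighted braid word $(\beta,\ba)$ there is, up to equivalence, at most one $(\beta,\ba)$-filtered object whose colimit $L_{\beta,\ba}$ is rigid. It exists if $(\beta,\ba)$ is a slice of a Lusztig cycle. Given $\beta$, the weight $\ba$ is determined by the graded pieces, and even by the colimit.
\item Let $(\beta,\ba)$ and $(\beta',\ba')$ be the slices of $\gamma_i$ just above and just below a vertex $p\neq p_i$. Then
\[
L_{\beta',\ba'}\simeq\begin{cases}\cof\big(\tau_{\geq0}\Mor(S_p,L_{\beta,\ba})\otimes S_p\to L_{\beta,\ba}\big)&\text{if $p$ is trivalent,}\\ L_{\beta,\ba}&\text{otherwise.}\end{cases}
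\]
Passing to graded pieces recovers the tropical Lusztig rule at $p$.
\item There is a global section $L_i\in\C_\w$ whose value at each height is the object $L_{\beta,\ba}$ of the slice of $\gamma_i$ at that height.
\end{enumerate}
\end{fthm}

{\bf (B)} The second theorem concerns changes of the weave. The $L_i$ are determined by one subcategory, the aisle generated by the thimbles. We show that weave equivalences preserve this aisle, and that a backward mutation adjoins one generator to it.

\begin{fthm}[Categorical weave calculus]\label{thm:2}
\begin{enumerate}[$(1)$]
\item Weave equivalences and weave mutations induce equivalences of the categories $\C_\w$. For $\w\colon\beta\to\delta(\beta)$, the category $\C_\w$ depends only on the braid $\beta$.
\item The objects $L_1,\dots,L_m$ form a simple-minded collection in $\C_\w$.
\item A weave equivalence preserves this collection, permuting it as it permutes the trivalent vertices.
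\item A forward (resp.\ backward) weave mutation acts on this collection by a forward (resp.\ backward) mutation of simple-minded collections.
\end{enumerate}
\end{fthm}

{\bf (C)} The third theorem describes the Koszul dual silting collection $P_1,\dots,P_m$, characterized by $\Mor(P_i,L_j)\simeq\delta_{ij}k$. It uses the Ringel-type duality $\R$ from downward to upward sections, which is recalled in Section~\ref{ssec:ringel}.

\begin{fthm}[Weave realization of the silting collection]\label{thm:3}
\begin{enumerate}[$(1)$]
\item The section $\R P_i$ is realized by a weave cycle $\rho_i$ with non-negative weights. That is, its value at each height is filtered by the slice of $\rho_i$ at that height.
\item The cycle $\rho_i$ vanishes below $p_i$. Just above $p_i$ it is $1$ on the north-east edge of $p_i$ and $0$ elsewhere. It crosses non-trivalent vertices by the tropical Lusztig rules. At a higher trivalent vertex $p$ whose south edge has weight $a$, the north-west edge has weight $a$ and the north-east edge has weight
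\begin{equation}\label{eq:max}
\boxed{\,a+\dim\Ext^1(S_p,N)=\max\big(a,\ \dim\Ext^1(S_p,B)\big).\,}
\end{equation}
Here $B$ is the quotient of the filtered object just below $p$ formed by the letters strictly to the right of the south edge, and $N$ is the quotient which includes that edge as well.
\item The value of $P_i$ at the bottom edge is equivalent to the value of $\R P_i$ at the top edge. It is rigid, and it is filtered by the top slice of $\rho_i$.
\end{enumerate}
\end{fthm}

\subsection{A comment on scope}

Theorem 3.(2) of \cite{CC} has $a+\dim\Ext^1(S_p,B)$ in place of \eqref{eq:max}. That formula is false in general, see Example~\ref{ex:counter}. In the notation of \cite{CC}, the repair is to replace $\operatorname{tot}(\C_{*>b})$ by $\operatorname{tot}(\C_{*\geq b})$. Every other assertion of the three theorems is proven here in full.

Two extensions come at no cost. Theorem~\ref{thm:1}.(1) contains the uniqueness half of the conjecture in \cite[Section 5.3]{CC}, and types $D$ and $E$ are the simply-laced part of the generalization conjectured in \cite[Section 3.1]{CC}. We do not revisit the material of \cite{CC} outside the three theorems, such as the description of $L_{\beta,\ba}$ by matching paths.

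\medskip
\noindent{\bf Organization of the paper}: Section~\ref{sec:prelim} collects the definitions and the results we cite. Sections~\ref{sec:filt} and \ref{sec:prop} prove Theorem~\ref{thm:1}, Section~\ref{sec:thimbles} proves Theorem~\ref{thm:2}, and Section~\ref{sec:silting} proves Theorem~\ref{thm:3}.

\medskip
\noindent{\bf Notation}: We write $\Mor$ for the derived Hom and $\Ext^n=H_{-n}\Mor$, so that $\tau_{\geq0}\Mor$ keeps the groups $\Ext^{\leq0}$. An object $X$ is rigid if $\Ext^1(X,X)=0$, and $X^a$ means $X^{\oplus a}$. We write $X\in A*B$ if there is a cofiber sequence $A\to X\to B$; the operation $*$ is associative. For a set of objects $\mathcal S$, the \emph{aisle} $\langle\mathcal S\rangle$ is the smallest full subcategory containing $\mathcal S$ and $0$ that is closed under extensions and under $[1]$. Conditions of the form $\Ext^{\leq n}(-,Y)=0$ or $\Ext^{\geq n}(Y,-)=0$ pass from $\mathcal S$ to $\langle\mathcal S\rangle$.

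\section{Preliminary ingredients}\label{sec:prelim}

This section fixes conventions, following \cite{CC}, on weaves, spherical objects and global sections.

\subsection{Weaves and their cycles}

A braid word is a word in the vertices of $\Gamma$. A weighted braid word $(\beta,\ba)$ also has a non-negative integer on each letter. Two distinct letters are \emph{distant} if they are not adjacent in $\Gamma$. A \emph{Demazure weave} is a sequence of the following local moves, drawn from top to bottom with one vertex for each move. The last column gives the \emph{tropical Lusztig rules} for the weights.
\[
\begin{array}{lll}
\text{trivalent:}& ss\to s, & (a,b)\mapsto\min(a,b),\\
\text{tetravalent:}& st\to ts\quad(s,t\text{ distant}), & (a,b)\mapsto(b,a),\\
\text{hexavalent:}& sts\to tst\quad(s,t\text{ adjacent}), & (a,b,c)\mapsto(b+c-r,\ r,\ a+b-r),\quad r=\min(a,c).
\end{array}
\]
The last two are the braid moves. A weave cycle puts a weight on each edge, so each horizontal slice of it is a weighted braid word. The \emph{Lusztig cycle} $\gamma_i$ vanishes above $p_i$. Just below $p_i$ it is $1$ on the south edge of $p_i$ and $0$ elsewhere, and it continues downwards by the rules above.

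\emph{Weave equivalence} is generated by the following changes of consecutive moves.
\begin{enumerate}[(W1)]
\item Exchange the heights of two vertices which act on disjoint letters. If both are trivalent this is a \emph{pulley move}, called backward if the right vertex is initially the higher one.
\item Replace a sequence of braid moves by another one with the same ends.
\item For $s,t$ adjacent, exchange $stst\to tstt\to tst$ with $stst\to ssts\to sts\to tst$.
\item For $s,t$ distant, exchange $sts\to tss\to ts$ with $sts\to sst\to st\to ts$.
\end{enumerate}
An elementary \emph{backward mutation} replaces $s(ss)\to ss\to s$ by $(ss)s\to ss\to s$, and a forward mutation is its inverse. General mutations are composites of these with equivalences. Any two Demazure weaves from a word $\beta$ to a fixed reduced word for its Demazure product $\delta(\beta)$ are connected by equivalences and mutations \cite[Theorem 4.6]{CGGS}, \cite[Lemma 4.4]{CGGLSS}. We use this only for the second sentence of Theorem~\ref{thm:2}.(1).

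\subsection{Spherical objects of a braid word}

Let $\D_0\subset\D$ be the stable subcategory generated by the simple modules $S_s$, $s\in\Gamma$. We use the following facts, see \cite{Ke} for the first two and \cite[Section 2]{ST} for the third.
\begin{enumerate}[(D1)]
\item $\Mor(S_s,S_t)$ is $k\oplus k[-2]$, $k[-1]$ or $0$, according as $s,t$ are equal, adjacent or distant.
\item On $\D_0$ there are bifunctorial isomorphisms $\Ext^n(X,Y)\cong\Ext^{2-n}(Y,X)^*$.
\item If $S\in\D_0$ is spherical, i.e.\ $\Mor(S,S)\simeq k\oplus k[-2]$, then $T_SX=\cof(\Mor(S,X)\otimes S\to X)$ is an autoequivalence of $\D_0$, with inverse $\fib(X\to\Mor(X,S)^*\otimes S)$. One has $T_S^{-1}S\simeq S[1]$, and $GT_SG^{-1}\simeq T_{GS}$ for a $k$-linear autoequivalence $G$. The twists $T_{S_s}$ satisfy the braid relations.
\end{enumerate}
Put $\Theta_s=T_{S_s}^{-1}$, and $\Theta_\omega=\Theta_{t_r}\cdots\Theta_{t_1}$ for a word $\omega=t_1\cdots t_r$. For distant letters, $\Theta_sS_t\simeq S_t$. For adjacent letters, $\Theta_sS_t$ and $T_{S_t}S_s$ are both the non-split extension in $S_s*S_t$, so that
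\begin{equation}\label{eq:braid}
\Theta_t\Theta_sS_t\simeq S_s.
\end{equation}

The \emph{object of the letter} $s$ in a word $\alpha s\omega$ is the spherical object $\Theta_\omega S_s$. For a trivalent vertex $p$, we let $S_p$ be the object of its south edge. By (D3), a braid move does not change the objects of the letters that it does not involve. Also by (D3), doubling a letter with object $S$ changes the list of objects as follows:
\begin{equation}\label{eq:double}
(A_\bullet,\ S,\ B_\bullet)\ \rightsquigarrow\ (T_S^{-1}A_\bullet,\ S[1],\ S,\ B_\bullet).
\end{equation}

Let $Z_0,\dots,Z_l$ be the objects of the letters of $\beta$, read from left to right. A \emph{$(\beta,\ba)$-filtered object} is a diagram $0=X(-1)\to X(0)\to\dots\to X(l)$ with $X(j)/X(j-1)\simeq Z_j^{a_j}$. We also say that its colimit $X=X(l)$ is $(\beta,\ba)$-filtered. This means that $X\in Z_0^{a_0}*\dots*Z_l^{a_l}$.

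\subsection{Global sections of the weave schober}

Let $E=(E_1,\dots,E_m)$ be spherical objects in $\D_0$. The associated two-sided schober lives on a vertical line with vertices $v_1,\dots,v_m$ and edges $e_1,\dots,e_{m+1}$, where $e_j$ is just below $v_j$. Its stalk on each edge is $\D$. Its stalk at $v_j$ is the category of triples $(W,Y,W\otimes E_j\to Y)$ with $W\in\D^{\rm perf}(k)$ and $Y\in\D$. A triple restricts to $Y$ on the upper edge and to the cofiber on the lower edge.

Setting $V_j=W[1]$, the limit $\C^\updownarrow(E)$ of this diagram is the $\infty$-category of the following data:
\begin{equation}\label{eq:sections}
X_{m+1}\to X_m\to\dots\to X_1\ \text{ in }\D,\qquad V_j\in\D^{\rm perf}(k),\qquad X_j/X_{j+1}\simeq V_j\otimes E_j.
\end{equation}
Equivalently, it is the fiber product $\operatorname{Fun}([m],\D)\times_{\D^m}\D^{\rm perf}(k)^m$. The downward sections $\C(E)$ and the upward sections $\C^\uparrow(E)$ are the full subcategories given by $X_{m+1}=0$ and by $X_1=0$, respectively. We write $\ev X=X_1$ for the value at the bottom edge.

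For a weave we take $E_j=S_{p_j}$ and place $v_j$ at the height of $p_j$. Then $\C_\w=\C(E)$ is the category denoted $R\Gamma(\mathbf G_\w,\mathcal F_\w)$ in \cite{CC}.

\section{Uniqueness of rigid filtered objects}\label{sec:filt}

In this section we show that a rigid filtered object is determined by its weighted braid word. All objects lie in $\D_0$.

\begin{lemma}\label{lem:orth}
Let $Z_0,\dots,Z_l$ be the objects of the letters of a braid word, and let $i<j$. Then $\Ext^{\leq0}(Z_i,Z_j)=0$ and $\Ext^{\geq2}(Z_j,Z_i)=0$.
\end{lemma}

\begin{proof}
Each $\Theta_t$ maps the aisle $\mathcal P=\langle S_s:s\in\Gamma\rangle$ into itself, since it maps the generators into $\mathcal P$. Let $t\omega$ be the suffix starting at the $j$th letter. The equivalence $\Theta_{t\omega}^{-1}$ sends $Z_j$ to $S_t[-1]$ and $Z_i$ into $\mathcal P$. By (D1) we have $\Ext^{<0}(\mathcal P,S_t)=0$, which gives the first claim. The second follows by (D2).
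\end{proof}

\begin{lemma}[Rigid extensions]\label{lem:mukai}
Suppose that $\Hom(A,B)=0$ and that $X\in A*B$ is rigid. Then $A$ and $B$ are rigid, and every rigid object of $A*B$ is equivalent to $X$.
\end{lemma}

\begin{proof}
Let $\xi\in\Ext^1(B,A)$ be the class of $X$. Let $F=\fib(\Mor(X,X)\to\Mor(A,B))$, the endomorphism complex of the arrow $A\to X$. The hypotheses give $H_{-1}F=0$. The cofiber sequence $\Mor(B,A)\to F\to\Mor(A,A)\oplus\Mor(B,B)$ yields the exact sequence
\[
\End A\oplus\End B\xrightarrow{d}\Ext^1(B,A)\to H_{-1}F\to\Ext^1(A,A)\oplus\Ext^1(B,B)\to\Ext^2(B,A),
\]
where $d(u,v)=\pm(u\xi-\xi v)$. The last term vanishes by (D2). Hence $A$ and $B$ are rigid, and $d$ is surjective.

The algebraic group $G=\Aut A\times\Aut B$ acts on $\Ext^1(B,A)$, and $d$ is up to sign the differential of the orbit map of $\xi$. So the orbit of $\xi$ over $\bar k$ is open and dense. The same holds for the class $\xi'$ of any other rigid extension, and the two orbits meet. Thus $\{(u,v)\in G:u\xi=\xi'v\}$ is a non-empty open subvariety of a linear subspace of $\End A\oplus\End B$. If $k$ is infinite, it has a $k$-point. It is also a torsor under the stabilizer of $\xi$, which is smooth and connected because it too is open in a linear space. So for finite $k$ it has a $k$-point by Lang's theorem \cite{La}. A $k$-point gives an equivalence between the two extensions.
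\end{proof}

\begin{proposition}\label{prop:unique}
Fix a braid word $\beta$.
\begin{enumerate}[$(1)$]
\item A $(\beta,\ba)$-filtered object, including its weight $\ba$, is determined up to equivalence by its colimit $X$.
\item If $X$ is rigid, then so is every subquotient $X(j)/X(i)$.
\item For each weight $\ba$, at most one rigid object is $(\beta,\ba)$-filtered, up to equivalence.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mathcal E_j$ be the extension closure of $Z_0,\dots,Z_j$. Then $X(j)\in\mathcal E_j$, and $\Ext^{\leq0}(\mathcal E_j,X/X(j))=0$ by Lemma~\ref{lem:orth}. Hence $X(j)\to X$ is a final object of the slice $\infty$-category $(\mathcal E_j)_{/X}$. This determines the objects $X(j)$ and the maps between them. The weight is recovered from $\dim\End(Z_j^{a_j})=a_j^2$, proving (1).

Part (2) follows by applying Lemma~\ref{lem:mukai} to $X(j)\to X$ and then to $X(i)\to X(j)$. For (3), let $X$ and $X'$ be rigid and $(\beta,\ba)$-filtered. If $X(j-1)\simeq X'(j-1)$, then $X(j)$ and $X'(j)$ are rigid objects of $X(j-1)*Z_j^{a_j}$, so they are equivalent by Lemma~\ref{lem:mukai}. Induction on $j$ concludes.
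\end{proof}

\section{Propagation through a weave}\label{sec:prop}

We now carry a rigid filtered object across one vertex, in either direction, and deduce Theorem~\ref{thm:1}.

\subsection{Two properties of semi-twists}

For a spherical object $S$, consider the semi-twists
\[
\sigma_SX=\cof\Big(\bigoplus_{n\leq0}\Ext^n(S,X)\otimes S[-n]\to X\Big),\qquad
\sigma^\vee_SX=\fib\Big(X\to\bigoplus_{n\geq1}\Ext^n(X,S)^*\otimes S[n]\Big).
\]
In \cite{CC} they are denoted $T_S^{+,\geq0}$ and $T_S^{-,>0}$. The first one is the cofiber in Theorem~\ref{thm:1}.(2).

\begin{lemma}\label{lem:exact}
Let $X'\to X\to X''$ be a cofiber sequence.
\begin{enumerate}[$(1)$]
\item If the connecting map $\Hom(S,X'')\to\Ext^1(S,X')$ vanishes, then $\sigma_SX\in\sigma_SX'*\sigma_SX''$.
\item If the connecting map $\Hom(X',S)\to\Ext^1(X'',S)$ vanishes, then $\sigma^\vee_SX\in\sigma^\vee_SX'*\sigma^\vee_SX''$.
\end{enumerate}
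\end{lemma}

\begin{proof}
A cofiber sequence of complexes of vector spaces is determined by its connecting maps on homology. In (1), the sequence obtained by applying $\Mor(S,-)$ therefore splits as a sum of two cofiber sequences, one carrying $\Ext^{\leq0}$ and one carrying $\Ext^{\geq1}$. Tensor the first with $S$, map it to $X'\to X\to X''$ by evaluation, and take cofibers. For (2), split the sequence obtained from $\Mor(-,S)$ in the same way, and take fibers of the coevaluation for the second summand.
\end{proof}

\begin{lemma}\label{lem:rigid}
If $X$ is rigid, then so are $\sigma_SX$ and $\sigma_S^\vee X$.
\end{lemma}

\begin{proof}
Let $I$ be any set of integers, $U=\bigoplus_{n\in I}\Ext^n(S,X)[-n]$ and $P=U\otimes S$. Complete the evaluation map $e$ to a triangle $P\xrightarrow{e}X\xrightarrow{f}Y\xrightarrow{h}P[1]$. We show that $Y$ is rigid. This covers $\sigma_S$ and, in the opposite category, $\sigma_S^\vee$. Every map $P\to X$ factors through $e$, so
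\begin{equation}\label{eq:fzero}
f_*\colon\Hom(P,X)\to\Hom(P,Y)\quad\text{is zero.}
\end{equation}

First, the sequence
\[
\Ext^1(X,P)\xrightarrow{e^*}\Ext^1(P,P)\xrightarrow{e_*}\Ext^1(P,X)
\]
is exact. Indeed, the composite factors through $\Ext^1(X,X)=0$. The two maps are transposes under (D2), so they have the same rank. The middle term is the sum of $\End^1(U)\otimes\mathrm{id}_S$ and $\End^{-1}(U)\otimes\Ext^2(S,S)$, which have equal dimension, and $e_*$ is injective on the first summand. The common rank is thus at least half the dimension of the middle term, which forces exactness.

Second, every $u\colon P\to Y$ factors through $e$. Since $hu\in\ker e_*$, we have $hu=we$ for some $w\colon X\to P[1]$. As $X$ is rigid, $w=hw'$ for some $w'\colon X\to Y$. Then $u-w'e$ factors through $f$, so it vanishes by \eqref{eq:fzero}.

It follows that $f^*\colon\Ext^1(Y,Y)\to\Ext^1(X,Y)$ is injective. So is $h_*\colon\Ext^1(X,Y)\to\Ext^2(X,P)$, since $X$ is rigid. Their composite factors through $f^*\colon\Ext^2(Y,P)\to\Ext^2(X,P)$, which is the transpose of \eqref{eq:fzero}. Hence $\Ext^1(Y,Y)=0$.
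\end{proof}

\subsection{Crossing a vertex}

Let $X$ be a rigid filtered object. A block of consecutive letters gives cofiber sequences
\begin{equation}\label{eq:blocks}
A\to X\to N,\qquad M\to N\to B,
\end{equation}
where $A$, $M$ and $B$ are filtered by the letters before, in and after the block. These objects and $N$ are rigid by Proposition~\ref{prop:unique}.(2). The minima in the tropical rules come from the following remark.

\begin{lemma}\label{lem:min}
Suppose that $\Ext^1(V,U)=k$, and let $J\in U*V$ be the non-split extension. A rigid object of $U^a*V^b$ is equivalent to $J^r\oplus U^{a-r}\oplus V^{b-r}$ with $r=\min(a,b)$.
\end{lemma}

\begin{proof}
The extension class is an $a\times b$ matrix. Its normal form gives this decomposition, with $r$ its rank. If $r<\min(a,b)$, then the non-rigid object $U\oplus V$ is a summand.
\end{proof}

\begin{proposition}[Braid moves]\label{prop:braid}
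Let $(\beta,\ba)\to(\beta',\ba')$ be a braid move, with weights related by the tropical rule. A rigid $(\beta,\ba)$-filtered object is also $(\beta',\ba')$-filtered.
\end{proposition}

\begin{proof}
Use \eqref{eq:blocks} for the letters of the move. The objects of the other letters do not change, so we only need to refilter $M$. After applying an autoequivalence, we may assume that no letters follow the block. For $st\to ts$, the lists of objects are $(S_s,S_t)$ and $(S_t,S_s)$, and $M$ is a direct sum by (D1). This gives the claim.

For $sts\to tst$, put $J=\Theta_sS_t\in S_s*S_t$ and $J'=\Theta_tS_s\in S_t*S_s$. By \eqref{eq:braid}, the lists are $(S_t,J,S_s)$ and $(S_s,J',S_t)$. Applying $\Theta_t$ and $\Theta_s^{-1}$, respectively, gives
\[
\Ext^1(J,S_t)\cong\Ext^2(S_s,S_t)=0,\qquad\Ext^1(S_s,J)\cong\Ext^2(S_s,S_t)=0.
\]
So $J^b$ splits off from $M\in S_t^a*J^b*S_s^c$, with complement in $S_t^a*S_s^c$. With $r=\min(a,c)$, Lemma~\ref{lem:min} gives
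\[
M\simeq J^b\oplus J'^{\,r}\oplus S_t^{a-r}\oplus S_s^{c-r}\ \in\ S_s^{b+c-r}*J'^{\,r}*S_t^{a+b-r}.\qedhere
\]
\end{proof}

\begin{proposition}[Trivalent vertices]\label{prop:tri}
Let $p$ be a trivalent vertex $\alpha ss\omega\to\alpha s\omega$, and let $S=S_p$.
\begin{enumerate}[$(1)$]
\item Let $X$ be rigid and filtered for $\alpha ss\omega$, with weights $(a,b)$ on $ss$. Then $\sigma_SX$ is rigid and filtered for $\alpha s\omega$, with weight $\min(a,b)$ on $s$.
\item Let $X$ be rigid and filtered for $\alpha s\omega$, with weight $a$ on $s$, and let $N,B$ be as in \eqref{eq:blocks} for this letter. Put $z=\dim\Ext^1(S,N)$ and $y=\dim\Ext^1(S,B)$. Then $\sigma^\vee_SX$ is rigid and filtered for $\alpha ss\omega$, with weights $(a,a+z)$ on $ss$. Moreover, $a+z=\max(a,y)$.
\end{enumerate}
In both cases the weights on $\alpha$ and $\omega$ do not change.
\end{proposition}

\begin{proof}
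Rigidity is Lemma~\ref{lem:rigid}. The objects of the two words are related by \eqref{eq:double}.

For (1), use \eqref{eq:blocks} with $M\in S[1]^a*S^b$. Lemma~\ref{lem:orth} gives $\Ext^{\geq2}(S[1],A)=0$, i.e.\ $\Ext^{\geq1}(S,A)=0$, and $\Ext^{\leq0}(S,B)=0$. Thus $\sigma_SA=T_SA$ and $\sigma_SB=B$, and Lemma~\ref{lem:exact}.(1) applies to both sequences in \eqref{eq:blocks}:
\[
\sigma_SX\in T_SA*\sigma_SM*B.
\]
Let $C\in S[1]*S$ be the non-split extension. By Lemma~\ref{lem:min}, $M$ is a sum of $\min(a,b)$ copies of $C$ and of copies of $S$ or $S[1]$. We have $\sigma_SS=\sigma_S(S[1])=0$. Since $\Mor(S,C)\simeq k[1]\oplus k[-2]$, we also have $\sigma_SC\simeq\cof(S[1]\to C)\simeq S$. Hence $\sigma_SM\simeq S^{\min(a,b)}$, as required.

For (2), we have $M=S^a$. Lemma~\ref{lem:orth} gives $\Ext^{\leq0}(A,S)=0$ and $\Ext^{\geq2}(B,S)=0$. By the first vanishing and Lemma~\ref{lem:exact}.(2), we get $\sigma_S^\vee X\in T_S^{-1}A*\sigma_S^\vee N$. By the second, $\Ext^2(N,S)=k^a$ and $\Ext^{>2}(N,S)=0$. Also, $\dim\Ext^1(N,S)=z$ by (D2). As $S$ is rigid,
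\[
\sigma_S^\vee N\in(S[1]^a\oplus S^z)*S^a*B\subset S[1]^a*S^{a+z}*B,
\]
which is the required filtration. Finally, consider the exact sequence
\[
k^a=\Hom(S^a,S)\xrightarrow{\partial}\Ext^1(B,S)\to\Ext^1(N,S)\to0.
\]
If $\partial$ is injective, then $a+z=y\geq a$. Otherwise, one component of the extension class of $N$ vanishes after a change of basis of $k^a$. Then $S$ is a summand of the rigid object $N$, so $z=0$ and $y<a$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:1}}

Uniqueness and the recovery of the weights are Proposition~\ref{prop:unique}. Above $p_i$, the slices of $\gamma_i$ have weight zero and we take the zero object. The slice just below $p_i$ filters the rigid object $E_i=S_{p_i}$. Move downwards, keeping the object at each braid move and applying $\sigma_{S_p}$ at each trivalent vertex $p$. By Propositions~\ref{prop:braid} and \ref{prop:tri}.(1), the object stays rigid and is filtered by the weights that the tropical rules prescribe. By Proposition~\ref{prop:unique}.(1), no other weights filter it. This proves (1) and (2).

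For (3), these objects form a diagram as in \eqref{eq:sections}. Namely, $L_i$ has $X_j=0$ and $V_j=0$ for $j>i$, it has $X_i=E_i$ and $V_i=k$, and
\begin{equation}\label{eq:L}
X_j=\sigma_{E_j}X_{j+1},\qquad V_j[-1]=\tau_{\geq0}\Mor(E_j,X_{j+1})\qquad\text{for }j<i.
\end{equation}
This is the categorical Lusztig cycle of \cite[Section 4.1]{CC}.\qed

\section{Weave thimbles and their aisle}\label{sec:thimbles}

This section proves Theorem~\ref{thm:2}. It uses only the recursion \eqref{eq:L} and Lemma~\ref{lem:orth} from the previous two sections.

\subsection{Thimbles and Hurwitz moves}

The \emph{thimble} $\Delta_j\in\C(E)$ is the section with $V_j=k$ and $V_h=0$ for $h\neq j$. It is constant with value $E_j$ on $e_1,\dots,e_j$, and zero above. Computing morphisms in the fiber product \eqref{eq:sections} gives
\begin{equation}\label{eq:mor}
\Mor(\Delta_j,X)\simeq\Mor(E_j,X_j)\times_{\Mor(E_j,V_j\otimes E_j)}V_j\simeq\cof\big(V_j[-1]\to\Mor(E_j,X_{j+1})\big).
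\end{equation}
The last map is adjoint to the connecting map $V_j[-1]\otimes E_j\to X_{j+1}$. So $\Mor(\Delta_j,\Delta_h)$ is $0$ for $j>h$ and $k$ for $j=h$, and
\begin{equation}\label{eq:directed}
\ev\colon\Mor(\Delta_j,\Delta_h)\xrightarrow{\ \simeq\ }\Mor(E_j,E_h)\qquad\text{for }j<h.
\end{equation}
Let $q_jX$ be the section which agrees with $X$ on and above $e_j$ and is constant below. The tower
\begin{equation}\label{eq:tower}
0=q_{m+1}X\to q_mX\to\dots\to q_1X=X
\end{equation}
has cofibers $V_j\otimes\Delta_j$. Thus the thimbles form a full exceptional collection.

For $2\leq i\leq m$, the \emph{right mutation} $\Delta'$ of this collection is
\begin{equation}\label{eq:mut}
\Delta'_{i-1}=\Delta_i,\qquad\Delta'_i=\fib\big(\Delta_{i-1}\to\Mor(\Delta_{i-1},\Delta_i)^*\otimes\Delta_i\big),\qquad\Delta'_j=\Delta_j\ \text{ otherwise.}
\end{equation}
It is again a full exceptional collection \cite{Bo}. By \eqref{eq:directed}, the sequence $E'=\ev\Delta'$ is the \emph{Hurwitz move} of $E$, which replaces $(E_{i-1},E_i)$ by $(E_i,T_{E_i}^{-1}E_{i-1})$.

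\begin{proposition}\label{prop:hurwitz}
There is an equivalence $\C(E)\simeq\C(E')$ which sends $\Delta'_j$ to the $j$th thimble of $\C(E')$.
\end{proposition}

\begin{proof}
We first check \eqref{eq:directed} for $\Delta'$. For every pair of indices other than $(i-1,i)$, it follows from \eqref{eq:directed} for $\Delta$ by exactness. For the remaining pair, let $W=\Mor(\Delta_{i-1},\Delta_i)\simeq\Mor(E_{i-1},E_i)$. We must show that $\ev$ induces an equivalence on the horizontal fibers of
\[
\begin{array}{ccc}
0=\Mor(\Delta_i,\Delta_{i-1})&\lr&W^*\\
\downarrow&&\downarrow\\
\Mor(E_i,E_{i-1})&\lr&W^*\otimes\Mor(E_i,E_i).
\end{array}
\]
On the vertical cofibers we get the map $\Mor(E_i,E_{i-1})\to W^*[-2]$ given by the composition pairing into $\Ext^2(E_i,E_i)$. This pairing is perfect by (D2), so the square is cartesian.

Now let $q'_j$ be the coreflection of $\C(E)$ onto the stable subcategory generated by $\Delta'_j,\dots,\Delta'_m$. The tower $q'_{m+1}X\to\dots\to q'_1X$ is functorial in $X$, and its $j$th cofiber is $V'_j(X)\otimes\Delta'_j$ for a $k$-linear functor $V'_j$. Applying $\ev$ to this tower defines an exact functor $G\colon\C(E)\to\C(E')$. It commutes with $\ev$ and sends $\Delta'_j$ to the $j$th thimble. It is an equivalence on $\Mor(\Delta'_j,\Delta'_h)$, by \eqref{eq:directed} on both sides if $j<h$, and by exceptionality if $j\geq h$. Since both collections generate, $G$ is an equivalence.
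\end{proof}

\begin{lemma}\label{lem:moves}
A backward pulley move or elementary backward mutation involving $p_{i-1}$ and $p_i$ changes $E$ by the Hurwitz move. In the first case $\Ext^{\leq0}(E_{i-1},E_i)=0$, and in the second case $E_{i-1}\simeq E_i$. Apart from pulley moves, the changes {\rm(W1)--(W4)} preserve $E$.
\end{lemma}

\begin{proof}
Vertices at other heights keep their objects. Before a backward pulley move, $E_{i-1}$ and $E_i$ are the objects of two letters of the word below $p_{i-1}$, with $E_{i-1}$ on the left. Lemma~\ref{lem:orth} gives the vanishing. After the move, the right vertex is the lower one and keeps its object. The left vertex now sees the right letter doubled, so its object is $T_{E_i}^{-1}E_{i-1}$ by \eqref{eq:double}.

For a mutation, let $S$ be the object of the bottom letter. The pair $(E_{i-1},E_i)$ changes from $(S,S)$ to $(S,S[1])=(S,T_S^{-1}S)$.

The other cases of (W1) follow from the braid relations, and (W2) involves no trivalent vertex. Let $\omega$ be the word to the right of the change. The objects to compare in (W3) are $\Theta_\omega S_t$ and $\Theta_\omega\Theta_s\Theta_tS_s$, which agree by \eqref{eq:braid}. In (W4) they are $\Theta_\omega S_s$ and $\Theta_\omega\Theta_tS_s$, which agree as well.
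\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}.$(1)$]
The first sentence follows from Proposition~\ref{prop:hurwitz} and Lemma~\ref{lem:moves}. The second follows because weaves with the same ends are connected by equivalences and mutations, and adding braid moves at the top or bottom does not change $E$.
\end{proof}

\subsection{The Lusztig cycles are simple-minded}

A generating collection $K_1,\dots,K_m$ is \emph{simple-minded} if $\Ext^{<0}(K_i,K_j)=0$ and $\Hom(K_i,K_j)=\delta_{ij}k$. Put $\U=\langle\Delta_1,\dots,\Delta_m\rangle$. We need two properties of the Lusztig cycles.
\begin{enumerate}[(L1)]
\item There is a cofiber sequence $\Delta_i\to L_i\to N_i$ with $N_i\in\langle\Delta_j[1]:j<i\rangle$.
\item $\Ext^n(\Delta_j,L_i)=0$ for all $n\leq0$ and all $j$, except that $\Hom(\Delta_i,L_i)=k$.
\end{enumerate}
The first follows from \eqref{eq:tower}, since \eqref{eq:L} puts $V_j$ in homological degrees $\geq1$ for $j<i$. The second follows from \eqref{eq:mor}, which shows that $\Mor(\Delta_j,L_i)$ is $0$ for $j>i$, is $k$ for $j=i$, and is $\tau_{<0}\Mor(E_j,X_{j+1})$ for $j<i$.

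\begin{proof}[Proof of Theorem~\ref{thm:2}.$(2)$]
By (L2) we have $\Ext^{<0}(\U,L_j)=0$, so $\Ext^{\leq0}(N_i,L_j)=0$. By (L1), the group $\Ext^n(L_i,L_j)$ thus embeds in $\Ext^n(\Delta_i,L_j)$ for $n\leq0$. As $L_i\neq0$, (L2) now gives the conditions on morphisms. Finally, $L_i\in\Delta_i*N_i$ and $\Delta_i\in N_i[-1]*L_i$. By induction on $i$,
\begin{equation}\label{eq:aisle}
\langle L_1,\dots,L_m\rangle=\U,
\end{equation}
and in particular the $L_i$ generate.
\end{proof}

\subsection{Invariance and tilting}

The next two lemmas are standard, cf.~\cite{KY}. We include their short proofs.

\begin{lemma}\label{lem:determined}
Two simple-minded collections $\{K_j\}$ and $\{K'_j\}$ with the same aisle $\mathcal V$ agree up to order.
\end{lemma}

\begin{proof}
Fix $i$. We have $\Ext^{<0}(\mathcal V,K'_i)=0$ and $0\neq K'_i\in\mathcal V$, so there is a non-zero map $f\colon K_j\to K'_i$ for some $j$. The long exact sequence gives $\Ext^{<0}(K_h,\cof f)=0$ for all $h$, and hence $\Ext^{<0}(\mathcal V,\cof f)=0$. Composition with $f$ is therefore injective on $\Hom(Y,K_j)$ for every $Y\in\mathcal V$. By symmetry there is a non-zero map $g\colon K'_h\to K_j$ for some $h$. Then $fg\neq0$, so $h=i$ and $fg$ is invertible. As $\End K_j=k$, it follows that $K'_i\simeq K_j$.
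\end{proof}

Let $L$ be a rigid member of a simple-minded collection. The \emph{backward mutation} at $L$ replaces $L$ by $L[-1]$, and each other member $K$ by $\psi K=\cof(\Ext^1(L,K)\otimes L[-1]\to K)$. The \emph{forward mutation} replaces $L$ by $L[1]$, and $K$ by $\fib(K\to\Ext^1(K,L)^*\otimes L[1])$. These are the formulas for simple tilts \cite[Proposition 5.4]{KQ}, as used in \cite{CC}.

\begin{lemma}\label{lem:tilt}
If the collection has aisle $\mathcal V$, then its backward mutation at $L$ is simple-minded with aisle $\langle\mathcal V,L[-1]\rangle$. Forward mutation at $L[-1]$ recovers the original collection.
\end{lemma}

\begin{proof}
Use the cofiber sequences $K\to\psi K\to L^r$, where $r=\dim\Ext^1(L,K)$. They give $\Ext^{<0}(\psi K,L)=0$ and, as $L$ is rigid, $\Ext^{\leq1}(L,\psi K)=0$. For $n\leq0$ we then get
\[
\Ext^n(\psi K,\psi K')\cong\Ext^n(K,\psi K')\cong\Ext^n(K,K').
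\]
Since $\psi K\in K*L^r$ and $K\in L[-1]^r*\psi K$, the new collection generates and has the stated aisle. Finally, $\Hom(L^r,L)\to\Hom(\psi K,L)$ is bijective. So $\psi K\to L^r$ is the coevaluation map of the forward mutation, and its fiber is $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}.$(3)$ and $(4)$]
By Lemmas~\ref{lem:moves} and \ref{lem:tilt}, it suffices to treat a backward pulley move and an elementary backward mutation. Identify the two categories by Proposition~\ref{prop:hurwitz}. The new Lusztig cycles $L'_j$ are simple-minded, and by \eqref{eq:aisle} their aisle is $\U'=\langle\Delta'_1,\dots,\Delta'_m\rangle$. By (L2), $L'_j$ is the only one of them that receives a non-zero map from $\Delta'_j$.

\smallskip
{\bf Pulley move.} Here $\Ext^{\leq0}(\Delta_{i-1},\Delta_i)=0$. So the object $Q=\Mor(\Delta_{i-1},\Delta_i)^*\otimes\Delta_i$ lies in $\langle\Delta_i[1]\rangle$. By \eqref{eq:mut},
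\[
\Delta'_i\in Q[-1]*\Delta_{i-1},\qquad\Delta_{i-1}\in\Delta'_i*Q.
\]
Hence $\U'=\U$, and the two collections agree by Lemma~\ref{lem:determined}. Testing against the thimbles gives $L'_j\simeq L_j$ for $j\neq i-1,i$ and $L'_{i-1}\simeq L_i$. Consequently $L'_i\simeq L_{i-1}$.

\smallskip
{\bf Mutation.} Here $E_{i-1}\simeq E_i$, so $\Mor(\Delta_{i-1},\Delta_i)\simeq k\oplus k[-2]$. For $L=L_i$, the recursion \eqref{eq:L} gives $V_{i-1}=k[1]$ and $X_{i-1}=0$, so all lower terms vanish. Thus $L$ is the cofiber of a non-zero map $\varphi\colon\Delta_{i-1}\to\Delta_i$. By \eqref{eq:mor} we have $\Mor(\Delta_i,L)\simeq k$ and $\Mor(\Delta_{i-1},L)\simeq k[-2]$, so $L$ is rigid.

The object $\Delta'_i$ is the fiber of a map $\Delta_{i-1}\to\Delta_i\oplus\Delta_i[2]$ with first component $\varphi$. We therefore have two cofiber sequences
\[
\Delta_i[1]\to\Delta'_i\to L[-1],\qquad L[-1]\to\Delta_{i-1}\to\Delta_i.
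\]
The first shows that $\Delta'_i\in\langle\U,L[-1]\rangle$ and that $L[-1]\in\U'$. The second then shows that $\Delta_{i-1}\in\U'$. Hence
\[
\U'=\langle\U,L[-1]\rangle.
\]
By Lemmas~\ref{lem:determined} and \ref{lem:tilt}, the collection $\{L'_j\}$ is the backward mutation of $\{L_j\}$ at $L_i$.

It remains to match the indices. By (L2), no $\Delta_j$ has a non-zero map to $L[-1]$. So the composite $\Delta_j\to L_j\to\psi L_j$ is non-zero for $j\neq i$, and $L'_j\simeq\psi L_j$ for $j\neq i-1,i$. For the same reason, $L[-1]$ is not $L'_{i-1}$. Thus $L'_{i-1}\simeq\psi L_{i-1}$ and $L'_i\simeq L[-1]$.
\end{proof}

\section{The silting collection and its weave cycles}\label{sec:silting}

In this last section we compute the Koszul dual of the Lusztig cycles and prove Theorem~\ref{thm:3}.

\subsection{The Ringel-type duality}\label{ssec:ringel}

Let $\iota^\downarrow$ and $\iota^\uparrow$ be the inclusions of $\C(E)$ and $\C^\uparrow(E)$ into $\C^\updownarrow(E)$. For $Y\in\D$, let $c(Y)$ be the constant section. Then $\Mor(X,c(Y))\simeq\Mor(X_1,Y)$ and $\Mor(c(Y),X)\simeq\Mor(Y,X_{m+1})$. Hence the right adjoint of $\iota^\uparrow$ and the left adjoint of $\iota^\downarrow$ are
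\[
(\iota^\uparrow)^RX=\fib(X\to c(X_1)),\qquad(\iota^\downarrow)^LX=\cof(c(X_{m+1})\to X).
\]
These formulas restrict to inverse equivalences between $\C(E)$ and $\C^\uparrow(E)$. We set $\R=(\iota^\uparrow)^R\circ\iota^\downarrow[1]$, where the shift is the one that normalizes the upward silting objects in \cite[Section 9.2]{CC}. Explicitly,
\begin{equation}\label{eq:ringel}
(\R X)_j\simeq\cof(X_j\to X_1),\qquad\text{and in particular}\qquad(\R X)_{m+1}\simeq X_1.
\end{equation}

\subsection{The Koszul dual objects}

Fix $i$. Put $P^{(i)}=\Delta_i$ and, for $j>i$,
\[
P^{(j)}=\fib\Big(P^{(j-1)}\to\bigoplus_{n\geq1}\Ext^n(P^{(j-1)},\Delta_j)^*\otimes\Delta_j[n]\Big).
\]
Let $P_i=P^{(m)}$. By construction,
\begin{equation}\label{eq:Ptower}
P^{(j)}\in\langle\Delta_i,\dots,\Delta_j\rangle,\qquad\fib(P_i\to P^{(j)})\in\langle\Delta_{j+1},\dots,\Delta_m\rangle.
\end{equation}

\begin{proposition}\label{prop:silting}
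The objects $P_i$ form a silting collection. Up to equivalence, $P_i$ is the only object with $\Mor(P_i,L_j)\simeq\delta_{ij}k$ for all $j$.
\end{proposition}

\begin{proof}
By \eqref{eq:Ptower} and exceptionality, $\Mor(P_i,\Delta_j)\simeq\delta_{ij}k$ for $j\leq i$, and
\begin{equation}\label{eq:PDelta}
\Mor(P_i,\Delta_j)\simeq\Mor(P^{(j)},\Delta_j)\simeq\tau_{\geq0}\Mor(P^{(j-1)},\Delta_j)\qquad\text{for }j>i.
\end{equation}
Thus $\Ext^{>0}(P_i,\U)=0$. The $P_i$ lie in $\U$, and they generate by \eqref{eq:Ptower}, so they are silting. Together with (L2), this also shows that $\Ext^n(P_i,L_j)=0$ for $n\neq0$.

Since $N_j\in\U[1]$, the map $\Hom(P_i,\Delta_j)\to\Hom(P_i,L_j)$ is surjective. For $j<i$ its source vanishes. For $j>i$, it follows from \eqref{eq:PDelta} that every map $P_i\to L_j$ factors through $P^{(j-1)}$, and $\Hom(P^{(j-1)},L_j)=0$ by \eqref{eq:Ptower} and (L2). For $j=i$, we have $\Mor(\Delta_h,L_i)=0$ when $h>i$, so $\Mor(P_i,L_i)\simeq\Mor(\Delta_i,L_i)\simeq k$.

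Let $P'$ be another object with this property. Then $\Ext^1(P',\U)=0$ by \eqref{eq:aisle}. The fiber of $P_i\to\Delta_i\to L_i$ lies in $\U$, so a non-zero map $P'\to L_i$ lifts to a map $P'\to P_i$. The lift induces an equivalence on $\Mor(-,L_j)$ for every $j$. As the $L_j$ generate, it is an equivalence.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:3}}

Put $R_j=\ev P^{(j)}$ for $j\geq i$. By \eqref{eq:directed} and \eqref{eq:Ptower}, the functor $\ev$ identifies $\Mor(P^{(j-1)},\Delta_j)$ with $\Mor(R_{j-1},E_j)$. Hence
\begin{equation}\label{eq:R}
R_i=E_i,\qquad R_j\simeq\sigma^\vee_{E_j}R_{j-1}\quad\text{for }j>i.
\end{equation}
By \eqref{eq:ringel}, the exact functor $X\mapsto(\R X)_{j+1}$ kills $\Delta_h$ for $h>j$, and it agrees with $\ev$ on sections with $X_{j+1}=0$. So \eqref{eq:Ptower} shows that the value of $\R P_i$ on the edge just above $v_j$ is $R_j$ for $j\geq i$. Its values below $v_i$ are zero.

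Now move upwards through the weave. Just above $p_i$, the rigid object $R_i=E_i$ is the object of the north-east edge, by \eqref{eq:double}. It is therefore filtered with weight $1$ on that edge and $0$ elsewhere. Proposition~\ref{prop:braid} carries the filtration across braid moves, as the reverse of a braid move is again one and the tropical rules for them are involutions. By \eqref{eq:R}, Proposition~\ref{prop:tri}.(2) carries it across trivalent vertices, preserves rigidity, and gives the weights \eqref{eq:max}. This defines $\rho_i$ and proves (1) and (2). Part (3) follows, since $\ev P_i=R_m\simeq(\R P_i)_{m+1}$.\qed

\medskip
The formula of \cite{CC} exceeds \eqref{eq:max} by $\min(a,y)$, the rank of the map $\partial$ in the proof of Proposition~\ref{prop:tri}.(2). This rank can be non-zero for a dual cycle, already with a single color.

\begin{example}\label{ex:counter}
Let $S=S_s$ and consider the weave
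\[
s(ss)s\xrightarrow{\ p_3\ }s(ss)\xrightarrow{\ p_2\ }ss\xrightarrow{\ p_1\ }s,
\]
so that $E_1=E_2=S$ and $E_3=S[1]$. We compute $\ev P_1$ from \eqref{eq:R}. We have $R_1=S$ and $R_2=\fib(S\to S[2])$, which is the object $C\in S[1]*S$ from the proof of Proposition~\ref{prop:tri}. The groups $\Ext^n(C,S)$ are $k$ for $n=0,3$ and zero otherwise. Hence
\[
\ev P_1=R_3=\fib(C\to S[3])\in S[2]*S[1]*S.
\]
The letters of $s^4$ have objects $(S[3],S[2],S[1],S)$, so the top slice of $\rho_1$ has weights $(0,1,1,1)$.

Just below $p_3$ the weights are $(0,1,1)$, and the south edge of $p_3$ is the middle letter. Thus $a=1$, $B=S$ and $\dim\Ext^1(S[1],B)=1$. Formula \eqref{eq:max} gives $(0,1,1,1)$, whereas \cite[Theorem 3.(2)]{CC} gives $(0,1,2,1)$. The latter weight cannot filter $\ev P_1$: it has class $0$ in $K_0(\D_0)$, while $\ev P_1$ has class $[S]\neq0$.
\end{example}

\begin{thebibliography}{CGGLSS}

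\bibitem[AI]{AI} T.~Aihara and O.~Iyama, \emph{Silting mutation in triangulated categories}, J. Lond. Math. Soc. 85 (2012). arXiv:1009.3370.

\bibitem[BKT]{BKT} P.~Baumann, J.~Kamnitzer and P.~Tingley, \emph{Affine Mirkovi\'c--Vilonen polytopes}, Publ. Math. IH\'ES 120 (2014). arXiv:1110.3661.

\bibitem[BBD]{BBD} A.~Beilinson, J.~Bernstein and P.~Deligne, \emph{Faisceaux pervers}, Ast\'erisque 100 (1982).

\bibitem[Bez]{Bez} R.~Bezrukavnikov, \emph{Quasi-exceptional sets and equivariant coherent sheaves on the nilpotent cone}, Represent. Theory 7 (2003).

\bibitem[Bo]{Bo} A.~Bondal, \emph{Representations of associative algebras and coherent sheaves}, Math. USSR Izv. 34 (1990).

\bibitem[Ca]{Ca} R.~Casals, \emph{Algebraic and geometric aspects of Demazure weaves}, arXiv:2611.17155 (2026).

\bibitem[CC]{CC} R.~Casals and M.~Christ, \emph{Categorical Lusztig cycles and weave schobers}, arXiv:2605.22440 (May 2026).

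\bibitem[CGGLSS]{CGGLSS} R.~Casals, E.~Gorsky, M.~Gorsky, I.~Le, L.~Shen and J.~Simental, \emph{Cluster structures on braid varieties}, J. Amer. Math. Soc. 38 (2025). arXiv:2207.11607.

\bibitem[CGGS]{CGGS} R.~Casals, E.~Gorsky, M.~Gorsky and J.~Simental, \emph{Algebraic weaves and braid varieties}, Amer. J. Math. 146 (2024). arXiv:2012.06931.

\bibitem[CZ]{CZ} R.~Casals and E.~Zaslow, \emph{Legendrian weaves: $N$-graph calculus, flag moduli and applications}, Geom. Topol. 26 (2022).

\bibitem[DK]{DK} R.~Dehy and B.~Keller, \emph{On the combinatorics of rigid objects in 2-Calabi--Yau categories}, Int. Math. Res. Not. (2008). arXiv:0709.0882.

\bibitem[GLS]{GLS} C.~Geiss, B.~Leclerc and J.~Schr\"oer, \emph{Partial flag varieties and preprojective algebras}, Ann. Inst. Fourier 58 (2008).

\bibitem[HMS]{HMS} D.~Huybrechts, E.~Macr\`i and P.~Stellari, \emph{Stability conditions for generic K3 categories}, Compos. Math. 144 (2008). arXiv:math/0608430.

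\bibitem[Ke]{Ke} B.~Keller, \emph{Deformed Calabi--Yau completions}, J. Reine Angew. Math. 654 (2011).

\bibitem[KQ]{KQ} A.~King and Y.~Qiu, \emph{Exchange graphs and Ext quivers}, Adv. Math. 285 (2015).

\bibitem[KY]{KY} S.~Koenig and D.~Yang, \emph{Silting objects, simple-minded collections, $t$-structures and co-$t$-structures for finite-dimensional algebras}, Doc. Math. 19 (2014). arXiv:1203.5657.

\bibitem[La]{La} S.~Lang, \emph{Algebraic groups over finite fields}, Amer. J. Math. 78 (1956).

\bibitem[PYK]{PYK} P.-G.~Plamondon and T.~Yurikusa, with an appendix by B.~Keller, \emph{Tame algebras have dense $\mathbf g$-vector fans}, Int. Math. Res. Not. (2023). arXiv:2007.04215.

\bibitem[Se]{Se} P.~Seidel, \emph{Fukaya categories and Picard--Lefschetz theory}, European Mathematical Society, 2008.

\bibitem[ST]{ST} P.~Seidel and R.~Thomas, \emph{Braid group actions on derived categories of coherent sheaves}, Duke Math. J. 108 (2001).

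\end{thebibliography}

\end{document}
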